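\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\MinEx}{{\sf MinEx}}
\newcommand{\MaxIn}{{\sf MaxIn}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\clamp}{clamp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gap}{gap}

\title{Near-Quadratic Approximation Schemes for\\ Curve Similarity with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two polygonal curves of complexity $n$ and a Euclidean leash length, the \MinEx\ problem minimizes the length of the curves that a monotone matching leaves out of reach, and the \MaxIn\ problem maximizes the length that it keeps within reach. De Carufel, Gheibi, Maheshwari, Sack and Scheffer approximated both optima up to $\delta$ times the length of the curves in $O(\frac{n^3}{\delta}\log\frac n\delta)$ time, and asked for a fully polynomial-time approximation scheme. We obtain their guarantee in $O(\frac{n^2}{\delta}\log\frac n\delta)$ time. We then give a $(1+\delta)$-approximation for \MinEx\ in $\Ot(n^2/\sqrt\delta)$ time and a $(1-\delta)$-approximation for \MaxIn\ in $\Ot(n^2/\delta)$ time. Both can also be computed in $\Ot(n^3)$ expected time. Here $\Ot$ hides a polynomial in $\log(n/\delta)$ and in the number of bits per input number. For \MinEx, the exponent $2$ is optimal under the Strong Exponential Time Hypothesis.

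\noindent{\bf Keywords:} partial Fr\'echet similarity, outliers, approximation scheme, Monge property.
\end{abstract}

\section{Introduction}
The Fr\'echet distance of two curves is the shortest leash with which a person and a dog can traverse them without backtracking \cite{AG}. It is a bottleneck measure, so a single bad sample can determine it. A more robust approach fixes the leash length $\eps$ and asks how much of the curves can be traversed with that leash. This is the partial Fr\'echet similarity \cite{BBW}. Following \cite{DGMSS}, we distinguish two objectives.

\smallskip
\noindent{\bf \MinEx:} minimize the total length walked, on both curves, while the walkers are more than $\eps$ apart.

\noindent{\bf \MaxIn:} maximize the total length walked while they are at most $\eps$ apart.
\smallskip

The two problems have the same optimal solutions, but a relative approximation for one need not be one for the other. Buchin, Buchin and Wang \cite{BBW} solve them exactly in $O(n^3\log n)$ time for the $L_1$ and $L_\infty$ metrics. For the Euclidean metric, De Carufel et al.\ \cite{DGMSS} proved that the optimum cannot in general be expressed by radicals. Their main theorem gives an additive error of $\delta$ times the length of the longer curve in $O(\frac{n^3}\delta\log\frac n\delta)$ time. They also gave a relative approximation for \MaxIn\ whose running time grows with the reciprocal of the $L_1$ optimum, and they left open whether a fully polynomial-time approximation scheme (FPTAS) exists. Later work describes optimal matchings of two segments \cite{Rote,MSS,BBSW}, but we know of no improvement of the bounds of \cite{DGMSS}. Replacing the Euclidean norm by a polygonal one does not settle the question: it perturbs the leash length, and the optimum can be discontinuous in $\eps$.

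\subsection{Preliminaries}
Let $T_1,T_2$ be planar polygonal curves with $n_1$ and $n_2$ edges, parameterized by arc length. Put $n=n_1+n_2$ and $L=|T_1|+|T_2|$. The deformed free-space diagram is $F=[0,|T_1|]\times[0,|T_2|]$, with lower left corner $\fs$ and upper right corner $\ft$. The function $D(x,y)=|T_1(x)-T_2(y)|$ is $1$-Lipschitz in the $L_1$ metric. Points of $W=\{D\le\eps\}$ are \emph{free}, and the others are \emph{forbidden}.

Each pair of edges defines a closed rectangular \emph{cell} $C$, and $W_C=W\cap C$ is convex \cite{AG}. Let $\varphi\in[0,\pi]$ be the angle between the edges, $\lambda=\cos\varphi$ and $\mu=\sin\varphi$. If $\mu=0$, a nonempty $W_C$ is cut out of $C$ by a strip of slope $\pm1$. Otherwise it is cut out by an ellipse. With the origin at its center, this ellipse is
\begin{equation}\label{eq:ellipse}
y=\lambda x\pm\mu\sqrt{r^2-x^2},\qquad\text{equivalently}\qquad x=\lambda y\pm\mu\sqrt{r^2-y^2}.
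\end{equation}

We write $\preceq$ for the coordinatewise order, $\sigma(x,y)=x+y$, and $\clamp(a,J)$ for the point of an interval $J$ nearest to $a$. The level lines of $\sigma$ are \emph{antidiagonals}. A path is \emph{monotone} if both coordinates are nondecreasing, that is, if $x-y$ is a $1$-Lipschitz function of $\sigma$. Running times refer to the real RAM with square roots.

\subsection{Problem Definition}
For a monotone path $\pi$, let $Q^W(\pi)$ and $Q^B(\pi)$ be the $L_1$ lengths of its free and forbidden parts. A solution is a monotone path from $\fs$ to $\ft$, so it satisfies $Q^W(\pi)+Q^B(\pi)=L$. The optima of \MaxIn\ and \MinEx\ are $Q^W=\max_\pi Q^W(\pi)$ and $Q^B=L-Q^W$. Our algorithms return a polygonal solution. The parameterizations and the shortcut curves of \cite{DGMSS} can be read off from it.

Optimal paths within one cell are known \cite{Rote,MSS}. We need the following form of that result.

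\begin{lemma}\label{lem:cell}
Let $u\preceq v$ lie in a cell $C$. The largest free length of a monotone path from $u$ to $v$ is the length $g(u,v)$ of the interval $\sigma(W_C\cap\{u\preceq z\preceq v\})$. Some path with at most three segments is free on this whole interval.
\end{lemma}
\begin{proof}
No path is free outside this interval. If $e_1,e_2$ are the unit directions of the edges, then $2(xe_1-ye_2)=(x+y)(e_1-e_2)+(x-y)(e_1+e_2)$, and the two summands are orthogonal. So $D^2$ is a function of $\sigma$ plus a convex function of $x-y$, minimized at some $q_0$. On each antidiagonal, take the point of the box $\{u\preceq z\preceq v\}$ whose value of $x-y$ is nearest to $q_0$. These points minimize $D$ on their sections of the box, and they form the required path.
\end{proof}

\subsection{New results}
Let $0<\delta\le1$. Section~\ref{sec:lower} records a conditional quadratic lower bound for \MinEx. Section~\ref{sec:simple} speeds up the main theorem of \cite{DGMSS} by a factor of $n$. It also gives an FPTAS for \MaxIn\ whose running time depends only on $n$ and $\delta$ (Theorem~\ref{thm:simple}).

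Section~\ref{sec:main} contains our main result, Theorem~\ref{thm:main}. It yields an FPTAS for \MinEx\ with running time $\Ot(n_1n_2/\sqrt\delta)$ and one for \MaxIn\ with running time $\Ot(n_1n_2/\delta)$ (Corollary~\ref{cor:fptas}). The hidden factors are polylogarithmic in $n/\delta$ and in a ratio of input lengths. The dependence on $1/\delta$ becomes polylogarithmic at the price of a factor of $n$ and randomization. That price is not needed if the edge directions come from a fixed finite set (Theorem~\ref{thm:precise}).

\section{Lower Bounds}\label{sec:lower}
Let $d_F$ be the Fr\'echet distance of the curves, computable in $O(n_1n_2\log n)$ time \cite{AG}. Put $\gamma_B=\min\{L,d_F-\eps\}$ and $\gamma_W=\max_C|\sigma(W_C)|$.

\begin{lemma}\label{lem:gamma}
If $\gamma_B\le0$ then $Q^B=0$, and otherwise $Q^B\ge\gamma_B$. If $\gamma_W=0$ then $Q^W=0$, and otherwise $Q^W\ge\gamma_W$.
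\end{lemma}
\begin{proof}
If $d_F\le\eps$, the algorithm of \cite{AG} finds a free solution. Otherwise every solution has a point with $D\ge d_F$, and all points at $L_1$ distance less than $d_F-\eps$ from it are forbidden. The second statement follows from Lemma~\ref{lem:cell}.
\end{proof}

Under the Strong Exponential Time Hypothesis (SETH), the Fr\'echet distance cannot be decided in $O(n^{2-c})$ time for any $c>0$ \cite{Bri}. This remains true for threshold $1$ and curves on a line with bounded integer coordinates \cite{BOS}. A relative approximation decides whether $Q^B=0$, which gives the following.

\begin{observation}\label{obs:seth}
Under SETH, \MinEx\ cannot be approximated within any factor in $O(n^{2-c})$ time for any $c>0$, even for bounded integer input.
\end{observation}

\section{An Approximation Algorithm}\label{sec:simple}
We sample the free space along antidiagonals and count how many samples a path meets.

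\begin{lemma}\label{lem:stab}
Given $N$ disjoint closed segments, each lying on an antidiagonal, a monotone path meeting as many of them as possible can be found in $O(N\log N)$ time.
\end{lemma}
\begin{proof}
Sweep an antidiagonal. Let $f(q)$ be the largest number of swept segments met by a monotone path that ends on the sweep line at $x-y=q$. We represent $f$ by a sorted list of opening and closing marks: $f(q)$ is the number of opening marks at positions $\le q$ minus the number of closing marks at positions $<q$. A segment adds its indicator function to $f$. It thus inserts one mark of each kind, with opening marks placed first at ties.

Advancing the line by $\Delta$ dilates every superlevel set of $f$ by $\Delta$. Hence opening marks move left at unit speed and closing marks move right. A closing mark and the opening mark after it cancel when they meet. We keep the marks in a balanced tree and the meeting times in a heap, and we process cancellations before insertions. There are $O(N)$ events, each costing $O(\log N)$.

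With maximum prefix sums stored in the tree, $f$ can be maximized over an interval in $O(\log N)$ time. To recover the path, start at a final maximizer and undo the events. On returning by $\Delta$ to the previous occupied antidiagonal, move from $q$ to a maximizer in $[q-\Delta,q+\Delta]$.
\end{proof}

Fix $h>0$. The algorithm has three steps.

\noindent{\bf Step 1.} In each component of $\sigma(W)$, choose values at spacing $h$, starting at its left end.

\noindent{\bf Step 2.} Apply Lemma~\ref{lem:stab} to the components of the sets $W\cap\{\sigma=\tau\}$, for all chosen values $\tau$.

\noindent{\bf Step 3.} Join $\fs$, the points where the path meets these segments, and $\ft$ by straight segments.

\begin{theorem}\label{thm:simple}
A solution with additive error at most $\delta\max\{|T_1|,|T_2|\}$ for both problems can be computed in $O(\frac{n^2}\delta\log\frac n\delta)$ time. A solution with $Q^W(\pi)\ge(1-\delta)Q^W$ can be computed in $O(\frac{n^3}\delta\log\frac n\delta)$ time.
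\end{theorem}
\begin{proof}
A solution consists of at most $n$ subpaths, each within one cell. By Lemma~\ref{lem:cell}, some optimal solution is free on one interval of $\sigma$-values per subpath. An interval of length $a$ has at least $a/h-1$ chosen values in its interior. So Step~2 finds $k\ge Q^W/h-n$ points. At least $k-n$ consecutive pairs of these points share a cell, and each such pair is joined by a free segment of $L_1$ length at least $h$. Hence $Q^W(\pi)\ge Q^W-2nh$.

There are at most $\sum_C(1+|\sigma(W_C)|/h)$ segments, and they can be generated cell by cell with binary search and sorting. For the first claim take $h=\delta L/(4n)$ and use $\sum_C|\sigma(W_C)|\le nL$. For the second take $h=\delta\gamma_W/(2n)$ and use Lemma~\ref{lem:gamma}.
\end{proof}

\section{Improvement}\label{sec:main}
Uniform sampling is too expensive for \MinEx, because $Q^B$ can be far smaller than any edge. We therefore propagate value functions across cell sides, as in \cite{BBW}, but keep them implicit. Each function is the upper envelope of a list of concave functions. We show that its value can be found by evaluating only a few members of the list (Section~\ref{sec:search}), and that each evaluation takes polylogarithmic time (Section~\ref{sec:store}).

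Scale the input so that $L+\eps=1$. Fix $0<\kappa\le\frac1{16}$ and $0<\eta\le\frac12$. Put $b=\log\frac n{\kappa\eta}$, and let $\Ot$ hide factors $b^{O(1)}$. The algorithm will perform $N=\Ot(n_1n_2/\kappa)$ operations on its data structure. It uses parameters $1/\Lambda,\xi,\theta,\zeta$, chosen in this order as sufficiently high constant powers of $\kappa\eta/n$. Writing $\omega(d)=10\sqrt d+\Lambda d$, we require
\begin{equation}\label{eq:par}
n\sqrt{n/\Lambda}\ll\eta,\qquad N\omega(\xi)\ll\eta,\qquad N\theta\ll\eta,\qquad (N+b)\zeta\ll\theta,
\end{equation}
where $\ll$ means ``at most a sufficiently small constant times''.

\subsection{The kernel of a cell}
A \emph{kernel} is a continuous function $K$ on a rectangle $I\times X$. We call $I$ its \emph{entry interval} and $X$ its \emph{exit interval}. It is \emph{Monge} if $K(u',\cdot)-K(u,\cdot)$ is nondecreasing whenever $u<u'$. It is \emph{separable} if it is a function of $u$ plus a function of $v$.

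The entry boundary of a cell $C$ consists of its left and bottom sides, and the exit boundary of its top and right sides. We parameterize both by $x-y$. For an entry point $u$ and an exit point $v$, define the intervals
\[
A(u)=\sigma(W_C\cap\{z\succeq u\}),\qquad B(v)=\sigma(W_C\cap\{z\preceq v\}).
\]
The pairs $(u,v)$ form two \emph{turning} blocks, left$\times$top and bottom$\times$right, and two \emph{straight} blocks. Put
\[
K_C(u,v)=\begin{cases}|A(u)\cap B(v)|&\text{on turning blocks},\\
|A(u)|+|B(v)|-|\sigma(W_C)|-\Lambda\|(u-v)^+\|_1&\text{on straight blocks}.\end{cases}
\]
In the last term, the \emph{penalty}, $u-v$ is a planar vector and $(\cdot)^+$ is taken coordinatewise. The formulas agree where blocks meet, because there the penalty is zero and $A$ or $B$ equals $\sigma(W_C)$.

\begin{lemma}\label{lem:kernel}
$K_C$ is Monge, and $K_C(u,v)=g(u,v)$ if $u\preceq v$. Moving one argument by $d$ changes $K_C$ by at most $\omega(d)$, and by at most $10\sqrt d$ if the penalty is omitted.
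\end{lemma}
\begin{proof}
Let $u\preceq v$, and let the section of $W_C$ by an antidiagonal contain a point $\succeq u$ and a point $\preceq v$. Then one of its points satisfies both conditions. In a turning block this is an endpoint of the section, and in a straight block it exists by convexity. So $g=|A\cap B|$. In a straight block we also have $A\cup B=\sigma(W_C)$. Hence $K_C=g$.

In a turning block, $A$ and $B$ both grow or both shrink, so $\int 1_{A(u)}1_{B(v)}$ is Monge. In a straight block, $K_C$ is separable plus a concave function of the difference of the parameters, so it is Monge too. The Monge inequalities add up over the four blocks.

For continuity, move $u$ to the right by $d$ along the bottom side, to $u'$. Let $\tau\in A(u)\setminus A(u')$. Either $\sigma(u)\le\tau<\sigma(u')$, or the point of $C$ on the antidiagonal $\tau$ vertically above $u'$ satisfies $\eps<D\le\eps+2d$. On that vertical line, $D^2=(y-y_0)^2+\text{const}$. Therefore
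\[
|A(u)\setminus A(u')|\le d+2\sqrt{(\eps+2d)^2-\eps^2}\le5\sqrt d .
\]
The other sides are symmetric, and a move involves at most two sides.
\end{proof}

Write $A=[A^-,A^+]$ and $B=[B^-,B^+]$ where these intervals are nonempty. By convexity, $A^+,-A^-,B^+,-B^-$ are concave and monotone on each side. We choose $O(1)$ \emph{special points} on the line of each side. They include the two corners and the coordinates $\pm r,\pm\lambda r$ from \eqref{eq:ellipse}. Between consecutive special points, the interval $A$ or $B$ is to be empty throughout or nonempty throughout. Each of its endpoints is to be constant or strictly monotone, and given by one formula: an affine function, possibly plus a branch of \eqref{eq:ellipse}. A signed sum of $O(1)$ such formulas, possibly with a linear penalty term, is called \emph{elementary}.

A rectangle $I\times X$ within one block is \emph{tame} if
\begin{enumerate}
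\item[(i)] each of $I,X$ has length at most $\xi$, or at most $\kappa$ times its distance from the special points;
\item[(ii)] $\max|A|\le(1+\kappa)\min|A|+\xi$ on $I$, and likewise for $B$ on $X$;
\item[(iii)] in a turning block, $A\cap B$ is empty everywhere or nowhere on the rectangle.
\end{enumerate}
A sequence of rectangles is \emph{ordered} if each entry interval lies weakly to the left of the next one, and likewise for the exit intervals. Such a sequence has $O(b/\kappa)$ members that are not tame. For (i) and (ii) this follows from geometric growth. Only two members can fail to lie in one block. Only one per block can violate (iii), because $A\cap B$ changes monotonically along the sequence.

A tame rectangle is \emph{wide} if $|I|,|X|>\xi$. On a wide rectangle $K_C$ is concave. In a turning block it is zero or equals
\[
\min\{A^+,B^+\}-\max\{A^-,B^-\}.
\]
In the latter case, we say that the first term \emph{switches} if $A^+-B^+$ takes both signs, and similarly for the second term. The rectangle is \emph{double} if both terms switch.

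Suppose that the first term switches, say in the block left$\times$top. Neither $A^+$ nor $B^+$ is constantly $\max\sigma(W_C)$, so both are strictly increasing and below this value. Thus $A^+=B^+$ defines an increasing curve $u=\rho(v)$. For $(u,v)$ on it, consider the upper left endpoint $z$ of the section of $W_C$ at $\sigma=A^+(u)$. It satisfies $z_y\ge u_y$ and $z_x\le v_x$. Neither inequality is strict, since otherwise moving $z$ towards a maximizer of $\sigma$ would contradict the definition of $A^+$ or $B^+$. Hence $z=(v_x,u_y)$. This point is interior to $C$. It is the top end of a vertical chord of $W_C$ and the right end of a horizontal chord. As $v$ increases, $z$ moves right and down and $\sigma(z)$ changes, which is impossible on the boundary of a strip. So $\mu>0$, and $\rho$ is a branch of \eqref{eq:ellipse} up to translation and sign. The same holds for the second term, with bottom and left ends.

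\begin{lemma}\label{lem:double}
Let $\osc=\max K_C-\min K_C$ on a double rectangle. Then $0<\mu\le\kappa$, and every point $(u,v)$ of the rectangle satisfies
\[
\osc\le4\kappa K_C(u,v)+4\xi,\qquad K_C(u,v)\le2\kappa\bigl(\sigma(v)-\sigma(u)-K_C(u,v)\bigr).
\]
\end{lemma}
\begin{proof}
By symmetry, let the rectangle be $[u^-,u^+]\times[v^-,v^+]$ in the block left$\times$top. Both terms switch, so $A(u^-)\subseteq B(v^+)$ and $B(v^-)\subseteq A(u^+)$. Hence $|A(u^-)|,|B(v^-)|\le\max K_C$. Now (ii) gives $\osc\le2\kappa\max K_C+2\xi$, which implies the first inequality.

Let $Z$ be the planar rectangle of all points $(v_x,u_y)$. Take points $z_1=(x_1,y_1)$ and $z_2=(x_2,y_2)$ of $Z$ given by the first and the second switch. A point of $W_C$ with $y\ge y_1$ has $\sigma\le\sigma(z_1)$. One with $y<y_1$ and $x\le v^+_x$ has $\sigma\le v^+_x+y_1$. So $B^+\le\max\sigma(Z)$, and symmetrically $A^-\ge\min\sigma(Z)$. Thus $K_C\le|I|+|X|$. Applying (i) to the upper left corner of $C$ gives $|I|+|X|\le\kappa(\sigma(v)-\sigma(u))$. The second inequality follows.

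Finally, use centered coordinates and parameterize the ellipse as $(r\cos\alpha,r\cos(\alpha-\varphi))$. The positions of $z_1,z_2$ on their chords show that $\arccos(x_i/r)+\arccos(y_i/r)$ is congruent modulo $2\pi$ to $\varphi$ for $i=1$, and to $-\varphi$ for $i=2$. By (i) and $\sqrt{r^2-x^2}\ge r-|x|$, each arccosine varies by at most $\kappa$ over $Z$. So $\varphi$ is within $\kappa$ of a multiple of $\pi$.
\end{proof}

\subsection{Folded kernels}
Let $K$ be a concave Monge kernel on $I\times X=[u^-,u^+]\times[v^-,v^+]$. A \emph{crease} of $K$ is a continuous, strictly increasing map $\rho:J\to I$, on a closed and possibly empty interval $J\subseteq X$, such that $K$ is separable on every subrectangle whose interior misses the graph of $\rho$. A kernel with a crease is \emph{folded}.

Restrictions of folded kernels are folded. On a wide rectangle that is not double, $K_C$ is folded. Its crease is empty, a translation (in a straight block), or the curve of its one switch.

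For a folded kernel put $\beta(v)=\rho(\clamp(v,J))$ and $\alpha(u)=\rho^{-1}(\clamp(u,\rho(J)))$. If $J$ is empty, use any constants. Up to an additive constant, $K(u,\cdot)$ equals $K(u^+,\cdot)$ to the left of $\alpha(u)$, and $K(u^-,\cdot)$ to the right. Likewise $K(\cdot,v)$ equals $K(\cdot,v^+)$ to the left of $\beta(v)$, and $K(\cdot,v^-)$ to the right. With the Monge property this gives
\begin{equation}\label{eq:border}
K(u,v)=\min\bigl\{K(u,v^+)+K(u^-,v)-K(u^-,v^+),\ K(u,v^-)+K(u^+,v)-K(u^+,v^-)\bigr\}.
\end{equation}
So $K$ is determined by its four \emph{borders} $K(u^\pm,\cdot)$ and $K(\cdot,v^\pm)$.

\begin{lemma}\label{lem:fold}
Let $K$ on $I\times X$ and $K'$ on $X\times X'$ be folded, with creases $\rho,\rho'$. Then their composition $K''(u,w)=\max_{v\in X}(K(u,v)+K'(v,w))$ is folded. Its crease is a restriction of $\rho\circ\rho'$, and on this crease $v=\rho'(w)$ is a maximizer. For fixed $u$, the interval $X'$ splits into at most three intervals, on each of which a constant or $\rho'(w)$ is a maximizer.
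\end{lemma}
\begin{proof}
Partial maximization preserves concavity. The Monge property follows by replacing two maximizers by their minimum and maximum.

Let $\alpha$ belong to $K$ and $\beta$ to $K'$. Put $c_1=K(u^-,\cdot)$, $c_2=K(u^+,\cdot)$, $a_1=K'(\cdot,w^+)$ and $a_2=K'(\cdot,w^-)$. Let $m_{ij}$ be the least maximizer of $c_i+a_j$. Since $c_2-c_1$ and $a_1-a_2$ are nondecreasing, both $m_{11}$ and $m_{22}$ lie in $X^*=[m_{12},m_{21}]$.

The objective $G=K(u,\cdot)+K'(\cdot,w)$ is such that $G-(c_1+a_2)$ and $(c_2+a_1)-G$ are nondecreasing. It therefore has a maximizer in $X^*$. Let $\alpha^*=\clamp(\alpha(u),X^*)$ and $\beta^*=\clamp(\beta(w),X^*)$. Within $X^*$ and to the left of both points, $G$ is $c_2+a_1$ up to a constant, hence nondecreasing. To the right of both it is $c_1+a_2$ up to a constant, hence nonincreasing.

Suppose that $\alpha^*\le\beta^*$. On $[\alpha^*,\beta^*]$ the objective is $P=c_1+a_1$ up to a constant. So $\clamp(m_{11},[\alpha^*,\beta^*])$ is a maximizer, and
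\begin{align*}
K''(u,w)={}&K(u,\alpha^*)-c_1(\alpha^*)+P(\max\{\alpha^*,m_{11}\})\\
&+K'(\beta^*,w)-a_1(\beta^*)+P(\min\{\beta^*,m_{11}\})-P(m_{11}).
\end{align*}
Thus $K''$ is separable on the region $\alpha^*\le\beta^*$. Using $m_{22}$, it is also separable on the region $\alpha^*\ge\beta^*$. In both regions the maximizer equals $\clamp(\beta(w),[\min\{\alpha^*,m_{22}\},\max\{\alpha^*,m_{11}\}])$, which proves the last claim.

Take as crease $\rho\circ\rho'$, restricted to those $w$ with $\rho'(w)\in X^*$. On it, $\alpha^*=\beta^*=\rho'(w)$. If the interior of a subrectangle misses this crease, then the ranges of $\alpha^*$ and $\beta^*$ on the subrectangle have no common interior point. So either it lies in one of the two regions, or one range is a single point. In the latter case it is a union of two separable rectangles sharing a full side, and is separable.
\end{proof}

\subsection{Beams and searches}\label{sec:search}
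Round $t$ of the algorithm handles the cells whose row and column indices sum to $t+1$. Their exit sides that are not on the boundary of $F$ form the \emph{frontier} $\Gamma_t$, ordered by $x-y$. Put $\Gamma_0=\{\fs\}$.

A \emph{beam} is a concave Monge kernel whose entry and exit intervals lie on cell sides of two frontiers. A \emph{layer} is an ordered sequence of beams between the same two frontiers. After round $t$ we hold a stack of consecutive layers from $\Gamma_0$ to $\Gamma_t$, organized as an ordered forest. Each beam outside the newest layer has a parent in the next layer, whose entry interval contains its exit interval. The \emph{roots} are the beams of the newest layer, and their exit intervals cover every side of $\Gamma_t$. The \emph{leaves} are the beams of the oldest layer. Beams with no leaf below them are removed. During a round we also allow temporary roots, whose kernels are arbitrary restrictions of some $K_C$. All our kernels have modulus of continuity $\omega$ in each argument.

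Let $K_1,\dots,K_h$ be the beams from a leaf $\ell$ to its root. A \emph{route} of $\ell$ to $v$ is a sequence $z_0=\fs,z_1,\dots,z_h=v$ with $z_i$ in the exit interval of $K_i$. Its value is $\sum_iK_i(z_{i-1},z_i)$. Let $f_\ell(v)$ be the largest value of a route, and let $f=\max_\ell f_\ell$ over the leaves of the root. All values will be bounded in modulus by some $\Omega=O(n\Lambda)$. To \emph{evaluate} $\ell$ at $v$ is to compute $f_\ell(v)$ and an optimal route, both up to an error of $\zeta$ in value.

\emph{Cutting} along a route replaces each $K_i$ by two restrictions. The left one has $u\le z_{i-1}$ and $v\le z_i$, and the right one has the opposite inequalities. The children before and after the route go to the left and right copies, respectively. So one tree becomes two, and each layer gains one beam.

\begin{lemma}\label{lem:exchange}
If $\ell$ precedes $\ell'$ under the same root, then $f_{\ell'}-f_\ell$ is nondecreasing. Cutting along an evaluated route lowers each $f_\ell$ by at most $\zeta$ on the exit interval of its new root.
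\end{lemma}
\begin{proof}
Two routes enter their first common beam in the order of their leaves. From there on, replace them by their pointwise minimum and maximum. By the Monge property, the sum of their values does not decrease. For the first claim, apply this to optimal routes of $\ell$ to $v'$ and of $\ell'$ to $v<v'$. For the second, apply it to an optimal route of $\ell$ and the cutting route. The latter can gain at most $\zeta$, so the former loses at most $\zeta$, and it now lies on the correct side.
\end{proof}

A \emph{search} at $v$ returns a leaf, the \emph{winner}, whose function is at least $f(v)-2\theta$ at $v$. It may delete leaves, except for the winner and up to two leaves declared protected. We use searches in two situations.
\begin{enumerate}
\item[(a)] The search is followed by cutting along an evaluated route of the winner to $v$. We call this a \emph{cut at $v$}.
\item[(b)] All kernels of the tree are folded, and there are $h=O(\log n)$ layers.
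\end{enumerate}
The other operations put consecutive roots under a new root (one operation per child), split a tree between two children of its root, shrink the exit interval of a root, or discard a range of leaves.

\begin{lemma}\label{lem:search}
Each operation takes amortized $\Ot(1)$ evaluations and $\Ot(h)$ further time. A search, together with its cut in case (a), lowers $f$ by $O(\theta)$.
\end{lemma}
\begin{proof}
Child lists are kept in balanced trees, so the forest can be updated in $\Ot(h)$ amortized time. The leaves of each root are also kept at the leaves of an AVL tree, of height at most $H=O(b)$. A node $\nu$ has first leaf $\ell^-(\nu)$, last leaf $\ell^+(\nu)$ and height $k(\nu)$. It stores two numbers $R^\pm(\nu)\ge0$. For every leaf $\ell$ below $\nu$ we maintain, on the whole exit interval of the root,
\begin{equation}\label{eq:inv}
f_\ell\le f_{\ell^\pm(\nu)}+R^\pm(\nu)+O(\zeta)\cdot\bigl(k(\nu)+\text{number of cuts so far}\bigr).
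\end{equation}
By \eqref{eq:par}, the last term is below $\theta/4$. Leaves have $R^\pm=0$. An AVL join, split, insertion or deletion changes $O(H)$ internal nodes, and we reset their numbers to $2\Omega$. At the other nodes, \eqref{eq:inv} survives cuts by Lemma~\ref{lem:exchange}. It survives a new root because $f_\ell\mapsto\max_u(f_\ell(u)+K(u,\cdot))$ preserves inequalities and additive constants.

\emph{Finding the winner.} Let $m^\pm(\nu)$ be the computed value of $\ell^\pm(\nu)$ at $v$, and put $U(\nu)=\min_\pm(m^\pm(\nu)+R^\pm(\nu))$. Maintain a set of nodes whose subtrees partition the leaves, starting with the top node. Let $M$ be the largest value computed so far. While the largest $U(\nu)$ in the set exceeds $M+\theta$, \emph{expand} that node, that is, replace it by its children. At the end, \eqref{eq:inv} shows that the leaf attaining $M$ is a valid winner, and that no leaf can have a computed value above $M+2\theta$.

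Fix this final $M$ and put $\gap(\nu)=M+3\theta-m^-(\nu)\ge\theta$. An expanded node has $R^-(\nu)>\theta$. It also has $U(\nu)\ge M-\theta$, since the set always contained an ancestor of the winner. So $R^-(\nu)\ge\gap(\nu)-4\theta$, and together these bounds give
\begin{equation}\label{eq:expand}
R^-(\nu)\ge\gap(\nu)/5 .
\end{equation}
The mirror statement holds for $R^+$. We pay for the expansions by lowering these numbers.

\emph{Choosing subtrees.} Call a subtree \emph{forward} if any two of its leaves, $\ell$ before $\ell'$, satisfy
\[
f_{\ell'}-f_\ell\le f_{\ell'}(v)-f_\ell(v)+O(\zeta)
\]
on the exit interval that their root will have after the operation. Call it \emph{backward} if this holds with $\ell'$ before $\ell$. We cover all but $\Ot(1)$ nodes by $\Ot(1)$ disjoint subtrees of these two kinds. In case (a), Lemma~\ref{lem:exchange} lets us take the maximal subtrees before and after the winner.

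In case (b), let $[v^-,v^+]$ be the exit interval of the root. We claim that the leaves form $O(h)$ runs, on each of which $f_\ell(v^+)-f_\ell(v)$ or $f_\ell(v^-)-f_\ell(v)$ does not depend on $\ell$. Indeed, the children of the root whose exit intervals lie to the left of $\beta(v)$ give a run of the first kind. Those to the right give a run of the second kind. At most one child remains. Compose it with the root, using Lemma~\ref{lem:fold}, and repeat.

Now descend from the top of the AVL tree. Stop at $\nu$ if the computed difference between its last and first leaves changes by at most $4\zeta$ from $v$ to $v^+$, or from $v$ to $v^-$. This change is the sum of the changes for consecutive leaves, and these all have one sign by Lemma~\ref{lem:exchange}. So the subtree is forward or backward, respectively. Every node within one run passes the test, so only $O(hH)$ nodes fail it.

\emph{Lowering the numbers.} Consider a forward subtree; backward subtrees are symmetric. Traverse it from the top, expanding each internal node with
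\[
R^-(\nu)\ge\frac{k(\nu)}{5H}\gap(\nu).
\]
By \eqref{eq:expand}, this includes all its nodes that were expanded before. Let $\nu_1,\nu_2,\dots$ be the nodes where the traversal stops, from left to right. For each expanded $\nu$, replace $R^-(\nu)$ by
\begin{equation}\label{eq:new}
\max_{\nu_j\text{ below }\nu}\bigl(m^-(\nu_j)-m^-(\nu)+R^-(\nu_j)\bigr)
\end{equation}
if this is smaller. The subtree is forward, so \eqref{eq:inv} is preserved. Call $\ell^-(\nu_j)$ \emph{dominated} if $m^-(\nu_j)<m^-(\nu_i)$ for some $i<j$. Once all subtrees are processed, delete the dominated leaves, except for the winner and the protected ones. On its future exit interval, each deleted function exceeds that of an undominated leaf by only $O(\zeta)$. In case (a), a leaf also exceeds the winner by at most $2\theta$ on the side of $v$ that it loses, by Lemma~\ref{lem:exchange}. Hence $f$ drops by $O(\theta)$.

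\emph{Counting.} At most $H$ expanded nodes lie above a dominated leaf. Charge them to its deletion, or to the search if the leaf is spared. For any other expanded node $\nu$, the gaps of the nodes $\nu_j$ below it decrease from $G=\gap(\nu)$ to some $G'$. If $G-G'\le G/(10H)$, then \eqref{eq:new} is at most
\[
\frac G{10H}+\frac{k(\nu)-1}{5H}G\le\Bigl(1-\frac1{2H}\Bigr)R^-(\nu).
\]
An expanded node has $R^-\ge\theta/(5H)$, so this happens to a node $O(Hb)$ times between resets. Otherwise $G'<(1-\frac1{10H})G$. The gaps of undominated leaves are nonincreasing along the subtree and lie in $[\theta,3\Omega]$. So this case occurs for $O(Hb)$ nodes of each height. Finally, each operation creates at most one leaf, and each operation or deletion resets $O(H)$ nodes.
\end{proof}

\subsection{The sweep}
In round $t$ we perform Steps 1--3 for each of its cells $C$, and then Step 4.

\smallskip
\noindent{\bf Step 1: Extend.} Put the roots on the entry sides of $C$ under a temporary root with kernel $K_C$, its entry interval restricted to $\Gamma_{t-1}$. In the first cell this root is itself a leaf. Cut at the upper right corner of $C$. If this corner is $\ft$, return the route found. Otherwise discard any piece whose exit side is on the boundary of $F$.

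\noindent{\bf Step 2: Refine.} While a temporary root $I\times X$ is not tame and $|X|>\xi$, cut it at the midpoint of $X$.

\noindent{\bf Step 3: Contract.} Consider each resulting root $I\times X$ that is not wide or is double. Cut it at any $v_0\in X$, and let $u_0\in I$ be the preceding point of the route. Keep only one copy of the winner and its ancestors. Shrink the exit interval of the root's child, if there is one, to $\{u_0\}$. Give the root the rectangle $\{u_0\}\times X$ and the first applicable kernel among
\[
K_C(u_0,v_0)\ \text{ if }|X|\le\xi,\qquad K_C(u_0,\cdot)\ \text{ if }|I|\le\xi,\qquad \max_{I\times X}K_C+\osc\ \text{ if double}.
\]
The last choice overestimates on purpose, so that we pay for double rectangles only along the path that is finally returned. All roots are now folded. We call them \emph{lanes}.

\noindent{\bf Step 4: Merge.} While the two newest layers span equally many rounds, merge them, as in the logarithmic method \cite{BS}. To merge, we divide the exit interval of each root among its children.

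Suppose that the root has several children, and let $c$ be the first. Search at both ends of the exit interval, protecting the winners. If the left winner is not below $c$, discard $c$. Otherwise, if the right winner is below $c$, discard the other children. In the remaining case, bisect to find $v_1\le v_2\le v_1+\xi$ such that the winner at $v_1$ is below $c$ and the winner at $v_2$ is not. The winners at the current endpoints are always protected. Split off $c$ with the part of the exit interval up to $v_1$, and continue with the rest. When each root has one child, replace the two by their composition. This last replacement changes no function $f_\ell$.

\begin{lemma}\label{lem:count}
A newly formed layer whose rounds contain $m$ cells has $\Ot(m/\kappa)$ beams. The total number of operations is $N=\Ot(n_1n_2/\kappa)$.
\end{lemma}
\begin{proof}
Step 2 has $O(b)$ levels of bisection, and the rectangles of one level are ordered. So there are $O(b^2/\kappa)$ cuts per cell. A cut adds at most one beam to each layer, and a merge produces at most as many beams as the older layer had. By induction, the size of a layer is at most the number of cells and cuts processed since the start of its first round. A merge uses $O(b)$ operations per beam of the older layer, and each cell takes part in $O(\log n)$ merges.
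\end{proof}

We unfold the returned route by undoing the merges. Each composition is undone by finding its intermediate point, up to an error of $\zeta$ in value. This gives points $p_0=\fs,p_1,\dots,p_{n-1}=\ft$, where $p_{j-1}$ and $p_j$ are an entry and an exit point of a cell $C_j$. Let $p'_j$ be the coordinatewise maximum of $p_0,\dots,p_j$. It lies on the same cell side as $p_j$. Join the points $p'_j$ by the paths of Lemma~\ref{lem:cell} to obtain a solution $\pi$.

\begin{lemma}\label{lem:error}
$Q^W-Q^W(\pi)\le\min\{8\kappa Q^W(\pi),\,16\kappa^2Q^B(\pi)\}+\eta$. If no double rectangle is contracted, then $Q^W-Q^W(\pi)\le\eta$.
\end{lemma}
\begin{proof}
Let $V(v)$ be the largest free length of a monotone path from $\fs$ to $v$. We claim that after $i$ operations, every root satisfies $f\ge V-i\cdot O(\theta+\omega(\xi))$. Extension preserves this by Lemma~\ref{lem:kernel}, and searches and cuts do by Lemma~\ref{lem:search}. A discard or split in Step 4 loses $O(\theta+\omega(\xi))$, by Lemma~\ref{lem:exchange} and continuity on $[v_1,v_2]$. In Step 3, the old function is at most $f(v_0)+\max_{u\in I}(K_C(u,v)-K_C(u,v_0))$ at $v$. The new function is at least $f(v_0)-O(\theta)-K_C(u_0,v_0)$ plus the new kernel. In all three cases the loss is at most $O(\theta)+2\omega(\xi)$. This proves the claim.

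A lane exceeds $K_C$ by at most $\omega(\xi)$ unless it comes from a double rectangle. In that case the excess is at most $2\osc\le8\kappa K_C+8\xi$. Put $k_j=K_{C_j}(p_{j-1},p_j)$. By \eqref{eq:par},
\[
\sum_jk_j+8\kappa\sum_{j\text{ double}}k_j\ge Q^W-\eta/2 .
\]
Without its penalty each $k_j$ is at most $1$, so the penalties sum to $O(n)$. Hence $\|p'_j-p_j\|_1\le d$ for some $d=O(n/\Lambda)$.

Let $g_j$ and $c_j$ be the free and forbidden lengths of $\pi$ between $p'_{j-1}$ and $p'_j$. By Lemma~\ref{lem:kernel}, $k_j\le g_j+O(\sqrt d)$, and $|k_j-g_j|=O(\sqrt d)$ in turning blocks. For double $j$, Lemma~\ref{lem:double} therefore gives $k_j\le\min\{g_j,2\kappa c_j\}+O(\sqrt d)$. Summing and using \eqref{eq:par} proves both claims.
\end{proof}

\subsection{Storing and evaluating beams}\label{sec:store}
A beam can represent a composition of $\Theta(n)$ algebraic maps. We store its borders as piecewise polynomials and recover its kernel from \eqref{eq:border}. A beam obtained by restriction refers to the data of the original. The data of merged layers is retained for unfolding.

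\begin{lemma}\label{lem:pieces}
Consider a newly formed layer whose rounds contain $m$ cells. The borders of its beams can be divided into $\Ot(m/\kappa)$ pieces in total, such that for every $p$ each piece is within $O(n\Lambda)4^{-p}$ of a polynomial of degree $p$.
\end{lemma}
\begin{proof}
We treat the borders $K(u^\pm,\cdot)$. The other two are handled in the same way, following creases forwards.

\emph{Formulas.} A \emph{ray function} on an interval $Y$ has the form
\[
v\longmapsto\text{const}+\sum_{j=1}^kK_j(z_j,z_{j-1})+\psi(z_k),\qquad z_0=v,\quad z_j=\rho_j(z_{j-1}).
\]
Here $k\ge0$, and $K_1,\dots,K_{k+1}$ are lanes of consecutive rounds, numbered backwards. Their rectangles at creation are $I_j\times X_j$, and $\rho_j$ is the crease of $K_j$. The function $\psi$ is constant, or it is elementary on $X_{k+1}$ and $|X_{k+1}|>\xi$. Along its crease, each $K_j$ is a sum of elementary functions of its two arguments.

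We give each beam a finite set $Z$ of breakpoints, between which both borders $K(u^\pm,\cdot)$ are ray functions. Then every $K(u,\cdot)$ is piecewise a ray function, with breakpoints in $Z\cup\{\alpha(u)\}$. A lane has $O(1)$ breakpoints.

Consider a composition $K''$ of $K$ and $K'$. By Lemma~\ref{lem:fold}, $K''(u,w)$ equals, on at most three intervals, either $\text{const}+K'(v_0,w)$ for a fixed $v_0$, or $K(u,\rho'(w))+K'(\rho'(w),w)$. By the same lemma and induction, the last summand is the sum along the creases of all lanes of $K'$. So $Z''$ can be taken to consist of the points of $Z'\cup\rho'^{-1}(Z)$ interior to the exit interval, and $O(1)$ further points. Each old breakpoint is inherited at most once. A merge therefore adds $O(1)$ breakpoints per new beam, and a cut adds none. By Lemma~\ref{lem:count}, the layer has $\Ot(m/\kappa)$ ray functions in total.

\emph{Subdivision.} Put $Y_j=z_j(Y)$. Define the weight of $Y$ as
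\[
\sum_{j=1}^k\Bigl(\frac{|Y_{j-1}|}{|X_j|}+\frac{|Y_j|}{|I_j|}\Bigr)+\frac{|Y_k|}{|X_{k+1}|},
\]
omitting the last term if $\psi$ is constant. Creases are injective, and the lanes of one round are ordered. So, for either of the two kinds of border, the images of different pieces on a given frontier have disjoint interiors. Their total weight is thus at most twice the number of lanes. Weight is additive and continuous under subdivision. Hence $\Ot(m/\kappa)$ more breakpoints make every weight at most $1/12$.

\emph{Analyticity.} Write a branch of \eqref{eq:ellipse} as $y=\lambda x+\mu s$, where $s^2=r^2-x^2$. Then
\[
\frac{y''}{y'}=-\frac{\mu r^2(\lambda s+\mu x)}{(r^2-x^2)(\lambda^2r^2-x^2)} .
\]
Let $x$ be complex, at distance $\Delta$ from $\{\pm r,\pm\lambda r\}$, and let $a,a'$ be the moduli of the two factors in the denominator. We have $\mu^2r^2\le a+a'$ and $a,a'\ge\Delta\max\{|\lambda|r,|x|\}$. Therefore
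\[
|y''/y'|\le|\lambda|r\Bigl(\frac1{a'}+\frac1{\sqrt{aa'}}\Bigr)+|x|\Bigl(\frac1a+\frac1{a'}\Bigr)\le\frac4\Delta .
\]
By (i), $\rho_j$ is analytic within complex distance $|X_j|$ of $X_j$, and $|\rho_j''/\rho_j'|\le1/|X_j|$ there. The elementary functions are analytic on the corresponding neighborhoods of $X_j$ and $I_j$. They have modulus $O(\Lambda)$ there, since in coordinates based at a corner of the cell, a branch solves a monic quadratic equation with bounded coefficients.

We finish with the classical bounded distortion argument. Let $o$ be the midpoint of $Y$. We claim that $|\log(z_j'(v)/z_j'(o))|\le\frac12$ on the complex disc $|v-o|\le2|Y|$. The claim for $j$ implies $|z_j(v)-z_j(o)|\le6|Y_j|$, so $z_j(v)$ stays in the neighborhoods above. Composing with $\rho_{j+1}$ then adds at most $6|Y_j|/|X_{j+1}|$ to the logarithm. These increments sum to at most $\frac12$, which proves the claim by induction. So the nonconstant part of the ray function is analytic and $O(n\Lambda)$ on the disc. Its Taylor polynomial at $o$ has the stated error on $Y$.
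\end{proof}

The algorithm does not need to know this subdivision. It finds a comparable one using the following result.

\begin{fact}[Renegar \cite{Ren}]\label{fact:ren}
A first-order sentence over the reals with $O(1)$ variables and $O(1)$ polynomials of degree at most $p$ can be decided with $p^{O(1)}$ arithmetic operations and comparisons.
\end{fact}

\begin{lemma}\label{lem:store}
For every constant $c$, all kernels produced by Steps 3 and 4 can be stored with error at most $2^{-b^c}$, in total time $\Ot(n_1n_2/\kappa)$. A stored kernel can be evaluated at a point in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
Let $p=b^{O(1)}$ be large, with $p+1$ a power of two, so that the Chebyshev nodes are computable by square roots. The borders of a lane have $O(1)$ elementary pieces. By (i), their Taylor polynomials of degree $p$ give the kernel with error $2^{-p}$.

Suppose that two layers are stored with error $e\ge2^{-p}$. We show how to store their merge with error $p^3e$. Call an interval \emph{tiny} if its length $d$ has $\omega(d)\le e$. Any interval becomes tiny after $O(p)$ halvings. Consider a border $\Phi(w)=\max_{v\in X}(K(u^\pm,v)+K'(v,w))$ on $X'$; the other borders are symmetric.

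The stored breakpoints of $K$ and $K'$ divide $X$ into, say, $k$ parts. For fixed $w$, Fact~\ref{fact:ren} and bisection give the maximum over one part up to $O(e)$. We use the divide and conquer for monotone matrices (see \cite{SMAWK}). Initially all parts are admissible. At the midpoint of $X'$, find an admissible part that is best up to $O(e)$. Recurse on the left half with the parts up to that one, and on the right half with the parts from that one on. Stop when one part remains, or when the interval is tiny, in which case keep the best part at its midpoint. By the Monge property each level loses $O(e)$, and each level inspects $O(k)$ parts.

Refine the resulting $O(pk)$ intervals by the stored breakpoints in $X'$. We obtain a function $\widetilde\Phi$ within $O(pe)$ of $\Phi$. On each interval, it is the maximum over one part of an expression in $O(1)$ polynomials. So Fact~\ref{fact:ren} lets us compute its values up to $e$ and compare it with any polynomial of degree $p$.

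Now interpolate $\widetilde\Phi$ at the $p+1$ Chebyshev nodes of $X'$. Accept the interpolant if it is within $p^2e$ of $\widetilde\Phi$ throughout. Otherwise halve the interval and recurse. Chebyshev interpolation has Lebesgue constant $O(\log p)$. So every tiny interval is accepted, and so is every interval contained in a piece of Lemma~\ref{lem:pieces}. We thus store $O(p)$ polynomials per piece of that lemma, however many the two old layers had. By \eqref{eq:border}, the new error is $O(p^2e)\le p^3e$.

Since the layers are ordered, the merge takes $p^{O(1)}$ time per beam and per old or new polynomial. Summing over all merges gives the time bound. The final error is $p^{O(\log n)}2^{-p}\le2^{-b^c}$.
\end{proof}

\begin{fact}[{\cite[Section 4.3]{GLS}}]\label{fact:gls}
For a convex body given by a weak membership oracle, an inscribed ball and a circumscribed ball, weak linear optimization can be done in oracle-polynomial time.
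\end{fact}

An evaluation maximizes a concave function over a box of dimension $O(\log n)$. With a temporary root it takes $O(1)$ such maximizations, since $K_C(\cdot,v)$ is concave on $O(1)$ explicit intervals. Rescale the box to a unit cube, and apply Fact~\ref{fact:gls} to the region between height $-2\Omega$ and the graph. By the modulus $\omega$, a weak optimum of accuracy $2^{-O(b)}$ yields a route that is optimal up to $\zeta$. This takes $b^{O(1)}$ oracle calls of accuracy $2^{-b^{O(1)}}$, which Lemma~\ref{lem:store} supports. So an evaluation, or one step of the unfolding, takes $\Ot(1)$ time.

\subsection{Approximation schemes for \MinEx\ and \MaxIn}
We return to the original scale. Lemmas~\ref{lem:search}, \ref{lem:count}, \ref{lem:error} and~\ref{lem:store}, with this bound on the evaluation time, prove our main result.

\begin{theorem}\label{thm:main}
Given $T_1,T_2$, $\eps\ge0$, $0<\kappa\le\frac1{16}$ and $0<\eta\le\frac12$, one can compute deterministically, in time $\frac{n_1n_2}\kappa\log^{O(1)}\frac n{\kappa\eta}$, a solution $\pi$ with
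\[
Q^B(\pi)-Q^B=Q^W-Q^W(\pi)\le\min\{8\kappa\,Q^W(\pi),\ 16\kappa^2Q^B(\pi)\}+\eta(L+\eps).
\]
\end{theorem}

By Lemma~\ref{lem:gamma}, a zero optimum can be recognized and attained in $O(n_1n_2\log n)$ time. We may therefore assume below that the relevant number $\gamma_B$ or $\gamma_W$ is positive.

\begin{cor}\label{cor:fptas}
Let $0<\delta\le1$.
\begin{enumerate}
\item[(a)] A solution with $Q^B(\pi)\le(1+\delta)Q^B$ can be computed in time $\frac{n_1n_2}{\sqrt\delta}\log^{O(1)}\frac{n(L+\eps)}{\delta\gamma_B}$.
\item[(b)] A solution with $Q^W(\pi)\ge(1-\delta)Q^W$ can be computed in time $\frac{n_1n_2}{\delta}\log^{O(1)}\frac{n(L+\eps)}{\delta\gamma_W}$.
\item[(c)] A solution with additive error $\delta\max\{|T_1|,|T_2|\}$ can be computed in time $\frac{n_1n_2}{\sqrt\delta}\log^{O(1)}\frac{n(L+\eps)}{\delta L}$.
\end{enumerate}
If the coordinates and $\eps$ are integers of at most $k$ bits, each logarithm is $O(k+\log\frac n\delta)$. In particular, both problems have an FPTAS.
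\end{cor}
\begin{proof}
For (a) take $\kappa=\sqrt\delta/16$ and $\eta(L+\eps)=\delta\gamma_B/4$. Then $(1-\delta/16)Q^B(\pi)\le(1+\delta/4)Q^B$. For (b) take $\kappa=\delta/16$ and $\eta(L+\eps)=\delta\gamma_W/2$. For (c) take $\kappa=\sqrt\delta/16$ and $\eta(L+\eps)=\delta L/4$.

For integer input, $L\ge1$. Each of $d_F-\eps$ and $\gamma_W$ is determined by $\eps$ and $O(1)$ vertices; for $d_F$, see the critical values in \cite{AG}. Each is an algebraic number of bounded degree and height $2^{O(k)}$. If it is positive, it is therefore at least $2^{-O(k)}$.
\end{proof}

By Observation~\ref{obs:seth}, the exponent of $n$ in (a) cannot be lowered under SETH. The polynomial dependence on $1/\delta$ comes only from double rectangles, and there are two ways to avoid contracting them. One uses the following result.

\begin{fact}[Dong, Lee and Ye {\cite[Theorem 1.3]{DLY}}]\label{fact:dly}
Consider minimizing a linear function $c^\top x$ over a product of $k$ convex sets of constant dimension, subject to independent linear equations. Suppose that membership in each set can be tested in constant time, and that the product has diameter $R$ and contains a given ball of radius $r$ with feasible center. Join two equations if they involve a common factor, and suppose that a tree decomposition of constant width of this graph is given. Then, for $0<\tau\le\frac12$, a feasible point within $\tau\|c\|R$ of optimal can be found in expected time $k\log^{O(1)}(kR/(r\tau))$.
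\end{fact}

\begin{theorem}\label{thm:precise}
A solution with additive error at most $\eta(L+\eps)$ can be computed in expected time $n_1n_2\,n\log^{O(1)}\frac n\eta$. If every edge of $T_1$ and every edge of $T_2$ are parallel or form an angle with sine at least $\mu_0\in(0,1]$, such a solution can be computed deterministically in time $\frac{n_1n_2}{\mu_0}\log^{O(1)}\frac n{\mu_0\eta}$.
\end{theorem}
\begin{proof}
For the second claim take $\kappa=\mu_0/16$. By Lemma~\ref{lem:double} there is no double rectangle, and Lemma~\ref{lem:error} applies.

For the first claim take $\kappa=1/16$, keep double rectangles as they are, and omit Step 4. All lanes are still concave and Monge, and only searches of type (a) occur. So Lemmas~\ref{lem:search} and~\ref{lem:error} remain valid. There are $\Ot(n_1n_2)$ operations and evaluations, with at most $n$ layers of explicitly known kernels.

For an evaluation, give each beam on the route three variables: its two arguments, with their allowed intervals rescaled to $[0,1]$, and a value between $-2\Omega$ and the kernel. A temporary root is split into its $O(1)$ concave parts as before. Each beam defines a convex set containing the ball of radius $\frac12$ about $(\frac12,\frac12,-\frac32\Omega)$. Equations identify the shared arguments of consecutive beams, and their graph is a path. By Fact~\ref{fact:dly}, the sum of the values can be maximized up to $\zeta$ in $\Ot(n)$ expected time.
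\end{proof}

Taking $\eta(L+\eps)=\delta\gamma_B/2$ or $\delta\gamma_W/2$ turns Theorem~\ref{thm:precise} into a relative approximation for either problem, with running time polylogarithmic in $1/\delta$.

\section{Conclusion}
Both \MinEx\ and \MaxIn\ have approximation schemes with near-quadratic running time, which is conditionally optimal for \MinEx. Although the optimum need not be expressible by radicals, it can be computed to any number of digits in time near-cubic in $n$ and polynomial in that number.

Two questions remain open. We obtain near-quadratic time together with polylogarithmic dependence on $1/\delta$ only under the angle condition of Theorem~\ref{thm:precise}, and we do not know whether that condition can be dropped. Also, our schemes for \MinEx\ depend on the bit length of the input. We do not know one that is polynomial in $n$ and $1/\delta$ alone, as Theorem~\ref{thm:simple} provides for \MaxIn.

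\end{document}
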